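\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{condition}[equation]{Condition}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Sp}{Sp}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
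\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}

\begin{document}

\title[Cubic threefolds and hyperelliptic Jacobians]{Isogenies from intermediate Jacobians of cubic threefolds to hyperelliptic Jacobians via four-nodal plane quintics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Engel, Hotchkiss, Kemboi, Marquand, Perry and Schreieder ask for the largest dimension of a family of smooth cubic threefolds whose intermediate Jacobians are isogenous to hyperelliptic Jacobians. A count of parameters predicts dimension $4$. We show that this prediction is wrong, by writing down a unirational family with $5$ moduli. Each cubic in the family is birational to a conic bundle whose discriminant is a plane quintic of geometric genus $2$, and the isogeny comes from the bigonal construction on the normalization. We also show that in every such family with at least $5$ moduli, the very general intermediate Jacobian has endomorphism ring $\mathbb Z$. The exact value of the largest dimension is not determined here.
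\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Clemens and Griffiths \cite{CG72}, the intermediate Jacobian $JY$ of a smooth cubic threefold $Y$ is never the Jacobian of a curve, as a principally polarized abelian variety. It may nevertheless be \emph{isogenous} to a Jacobian, and such isogenies carry geometric information. Voisin \cite{Voi17} used isogenies of odd degree to produce cubic threefolds with universally trivial $\mathrm{CH}_0$ group, in families of codimension at most $3$ in moduli, and the isogeny class of $JY$ is the invariant behind her recent work on the stable birational type of $Y$ \cite{Voi26}. For very general $Y$ no such isogeny exists. This was proved for hyperelliptic curves by Naranjo and Pirola \cite{NP18}, and for all curves by de Gaay Fortman and Schreieder \cite{dGFS}.

This paper is about the special cubics for which an isogeny to a hyperelliptic Jacobian does exist. Let $\calC$ be the $10$-dimensional moduli space of smooth cubic threefolds.

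\begin{definition}\label{D:type}
An irreducible subvariety $Z\subset\calC$ is of \emph{hyperelliptic type} if, for a very general $Y\in Z$, the abelian variety $JY$ is isogenous to the Jacobian of a smooth hyperelliptic curve of genus $5$.
\end{definition}

Engel, Hotchkiss, Kemboi, Marquand, Perry and Schreieder ask for the maximal dimension of such a subvariety \cite[Problem~29]{EHKMPS}. There is an obvious candidate for the answer. The hyperelliptic locus $\calH_5$ has dimension $9$, and the moduli space $\calA_5$ of principally polarized abelian fivefolds has dimension $15$. Hence a Hecke translate of $\calH_5$ is expected to meet $\calC$ in dimension
$$
10+9-15=4 .
$$
A standard argument shows that intersections of this dimension occur, and that their union is dense in $\calC$ (Proposition~\ref{P:dense}). The locus $\calH_5$ itself lies in the closure of $\calC$ \cite{Col82}, but its points do not come from smooth cubics.

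Our main result is that the expected dimension is exceeded. We know of no earlier example in which this happens.

\begin{theorem}[Theorems~\ref{T:isogeny} and \ref{T:moduli}, a family with five moduli]\label{T:main1}
There is a unirational subvariety of $\calC$ of hyperelliptic type and of dimension $5$. More precisely, there is a dense open subset $U\subset\bA^5$ such that, for every $p\in U$, the cubic threefold $Y_p$ defined by \eqref{E:cubic} is smooth and $JY_p$ is isogenous to the Jacobian of a smooth hyperelliptic curve of genus $5$. The map $U\to\calC$, $p\mapsto Y_p$, has finite fibers.
\end{theorem}

A familiar source of excess intersection in $\calA_g$ is a special subvariety, in which both loci have smaller codimension. One might therefore suspect that the family above comes from automorphisms, or from a splitting of $JY$. The next theorem excludes this, for our family and for any other of its size.

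\begin{theorem}[Theorem~\ref{T:End}, endomorphisms]\label{T:main2}
Let $Z\subset\calC$ be of hyperelliptic type. Then $\dim Z\le 7$. If $\dim Z\ge5$, then $\End(JY)=\bZ$ for a very general $Y\in Z$.
\end{theorem}

\begin{corollary}\label{C:main3}
The maximal dimension of a subvariety of $\calC$ of hyperelliptic type is at least $5$. On every subvariety attaining the maximum, the very general intermediate Jacobian has endomorphism ring $\bZ$, and in particular is simple.
\end{corollary}

We stress that this is a partial answer to \cite[Problem~29]{EHKMPS}. We do not prove that $5$ is the maximum. The bound $7$ in Theorem~\ref{T:main2} uses only tangent spaces, and we do not claim that it is sharp.

\smallskip

We now describe the construction. Projection from a line makes $Y$ into a conic bundle, whose discriminant $D$ is a plane quintic, and $JY$ is the Prym variety of a double cover of $D$ \cite{CG72,Bea77}. Suppose that $D$ is irreducible with four nodes. Its normalization $C$ has genus $2$, and $JY$ is isogenous to the Prym variety of a double cover $\widetilde C\to C$, branched at the eight points over the nodes. Since $C$ is hyperelliptic, we can apply the bigonal construction of Donagi and Pantazis \cite{Don92,Pan86} to the tower $\widetilde C\to C\to\bP^1$. The result is a second tower $H\to\Gamma\to\bP^1$ with an isogenous Prym variety. In general $\Gamma$ has genus $3$, but its genus drops by one for each pair of branch points which is conjugate under the hyperelliptic involution of $C$. With three such pairs, $\Gamma$ is rational and $H$ is hyperelliptic. Four-nodal quintics have $8$ moduli, so one hopes to be left with $5$.

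The work is to show that the three conditions can be imposed while keeping the cubic smooth and the curve $\Gamma$ connected, and that no moduli are lost on forgetting the line. We arrange the three pairs along the sides of a triangle of nodes. This leads to equations from which all of these points can be checked directly.

\medskip

The paper is organized as follows. All varieties are defined over $\bC$. The quintics are constructed in Section~\ref{S:quintic}, and the cubic threefolds in Section~\ref{S:cubic}. In Section~\ref{S:tower} we obtain the hyperelliptic curve and the isogeny. In Section~\ref{S:moduli} we recover the parameters from the hyperelliptic curve, up to finitely many choices, which completes the proof of Theorem~\ref{T:main1}. Section~\ref{S:inf}, which can be read separately, compares the differentials of the two period maps and proves Theorem~\ref{T:main2}.

\section{Plane quintics with a triangle of nodes}\label{S:quintic}

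\subsection{The parameters}

Throughout, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$, and $\sum$ is the sum over these three permutations. Let $\bA^5$ be the affine space of tuples $p=(b_i,s_i,t_i)_{i=1,2,3}$ of complex numbers such that
\begin{equation}\label{E:normal}
b_1=1,\qquad b_1+b_2+b_3=0,\qquad s_1=1,\qquad s_2=-1 .
\end{equation}
On the plane with coordinates $x_1,x_2,x_3$, consider the quadratic forms
\begin{equation}\label{E:PR}
P=\sum b_i^2\,x_jx_k,\qquad R=\sum b_i^2t_i\,x_jx_k,
\end{equation}
and the linear forms
\begin{equation}\label{E:linear}
\ell=x_1+x_2+x_3,\qquad \beta=\sum(s_j+s_k)x_i,\qquad \alpha=\sum s_js_k\,x_i .
\end{equation}
They define a pencil of conics and a quadratic family of lines, both parameterized by $s\in\bP^1$:
\begin{equation}\label{E:KL}
\begin{aligned}
K_s&=sP-R=\sum b_i^2(s-t_i)\,x_jx_k, & K_\infty&=P,\\
L_s&=s^2\ell-s\beta+\alpha=\sum(s-s_j)(s-s_k)\,x_i,\qquad & L_\infty&=\ell .
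\end{aligned}
\end{equation}
The essential feature of this family of lines is that $L_{s_i}$ is the side $(x_i=0)$ of the coordinate triangle.

The discriminant of the restriction of a conic $\sum\kappa_ix_jx_k$ to a line $\sum\lambda_ix_i$ is given by the equation of the dual conic, $\sum(\kappa_i\lambda_i)^2-2\sum\kappa_i\lambda_i\kappa_j\lambda_j$. For $K_s$ and $L_s$ it equals
\begin{equation}\label{E:Delta}
\Delta(s)=\sum c_i^2-2\sum c_ic_j,\qquad\text{where } c_i=b_i^2(s-t_i)(s-s_j)(s-s_k).
\end{equation}
The coefficient of $s^6$ in $\Delta$ is $\prod(b_1\pm b_2\pm b_3)=0$, so $\deg\Delta\le5$.

Let $e_1,e_2,e_3$ be the coordinate points. If the $b_i$ are nonzero and the $t_i$ are distinct, we put
\begin{equation}\label{E:e0}
e_0=\left[\frac{b_1^2}{t_2-t_3},\ \frac{b_2^2}{t_3-t_1},\ \frac{b_3^2}{t_1-t_2}\right],
\qquad
q(s)=\sum\frac{b_i^2\,(s-s_j)(s-s_k)}{t_j-t_k}.
\end{equation}
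Both $P$ and $R$ vanish at $e_0,\dots,e_3$. At $e_0$ this follows from $\sum(t_j-t_k)=\sum t_i(t_j-t_k)=0$. The polynomial $q(s)$ is the value of $L_s$ at $e_0$.

\begin{condition}[General parameters]\label{C:general}
The $b_i$ are nonzero, the $t_i$ are distinct, and the polynomial
$$
\Delta(s)\,q(s)\,(s-s_1)(s-s_2)(s-s_3)
$$
has degree $10$ and no repeated root.
\end{condition}

Let $U\subset\bA^5$ be the Zariski open set on which Condition~\ref{C:general} holds. On $U$ we have $\deg\Delta=5$ and $\deg q=2$.

\begin{lemma}\label{L:nonempty}
The set $U$ is not empty.
\end{lemma}

\begin{proof}
Take
\begin{equation}\label{E:example}
(b_1,b_2,b_3)=(1,1,-2),\qquad (s_1,s_2,s_3)=(1,-1,0),\qquad (t_1,t_2,t_3)=(0,1,-1).
\end{equation}
Then $c_1=s^2(s+1)$, $c_2=s(s-1)^2$ and $c_3=4(s+1)^2(s-1)$. Therefore
$$
\Delta=(c_3-c_1-c_2)^2-4c_1c_2=24s^5+9s^4-70s^3-15s^2+40s+16,
\qquad
2q=-9s^2+3s+8 .
$$
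The values of $\Delta$ at $1,-1,0$ are $4,16,16$, and those of $2q$ are $2,-4,8$. It remains to see that $\Delta q$ has no repeated root, and we check this modulo $5$, where the degrees do not drop. We have $\Delta\equiv1-s^4-s^5$ and $\Delta'\equiv s^3$, and these polynomials are coprime. The polynomial $2q\equiv s^2+3s+3$ has nonzero discriminant. Modulo $(5,2q)$ we have $s^4\equiv s+2$ and $s^5\equiv4s+2$, so $\Delta\equiv2$ is a unit.
\end{proof}

From now until the end of Section~\ref{S:tower}, we fix a point $p\in U$.

\subsection{The quintic and its normalization}

Eliminating $s$ from $K_s=L_s=0$ gives the plane quintic
\begin{equation}\label{E:quintic}
D=(\ell R^2-\beta PR+\alpha P^2=0).
\end{equation}
We also consider the incidence scheme
$$
C=\{(x,s)\in\bP^2\times\bP^1 : K_s(x)=L_s(x)=0\},
$$
and denote its two projections by $\nu:C\to\bP^2$ and $s:C\to\bP^1$.

\begin{proposition}[The four-nodal quintic]\label{P:quintic}
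The scheme $C$ is a smooth connected curve of genus $2$, and $s:C\to\bP^1$ is a double cover branched at $\infty$ and at the roots of $\Delta$. Moreover:
\begin{enumerate}
\item The quintic $D$ is integral, its singularities are four ordinary nodes at $e_0,\dots,e_3$, and $\nu:C\to D$ is its normalization.
\item The map $s$ sends $\nu^{-1}(e_i)$ bijectively to $\{s_j,s_k\}$ for $i=1,2,3$, and sends $\nu^{-1}(e_0)$ bijectively to the set of roots of $q$.
\item Let $B$ be the sum of the eight points of $C$ over the nodes, and let $w$ be the point over $s=\infty$. Then $w\notin B$, and the divisor of $\nu^*P$ is $B+2w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since the $s_i$ are distinct, the form $L_s$ is nonzero for every $s\in\bP^1$. Thus the lines $(L_s=0)$ form a $\bP^1$-bundle over $\bP^1$, in which $C$ is cut out by a fiberwise quadratic form. The discriminant of this form is $\Delta$, regarded as a binary sextic. It has six simple zeros, one of them at $\infty$. The quadratic form cannot vanish on a whole fiber, as this would give a double zero of $\Delta$. So $C$ is a double cover of $\bP^1$, locally of the form $y^2=\Delta$, and the first assertion follows.

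The conic $(P=0)$ is smooth because the $b_i$ are nonzero, and $R$ is not a multiple of $P$ because the $t_i$ are distinct. By B\'ezout's theorem, the base scheme of the pencil $K_s$ consists of the four reduced points $e_0,\dots,e_3$. Hence
$$
S=\{(x,s):K_s(x)=0\}\subset\bP^2\times\bP^1
$$
is the blow-up of the plane at these points, with exceptional curves $E_a=\{e_a\}\times\bP^1$ for $0\le a\le3$. Since $s=R/P$ on $S$, the total transform of $D$ is $C+2(E_0+\dots+E_3)$.

The curve $C$ meets $E_a$ in the zero scheme of $s\mapsto L_s(e_a)$. This polynomial is $(s-s_j)(s-s_k)$ if $a=i\in\{1,2,3\}$, and it is $q(s)$ if $a=0$. In every case $C$ meets $E_a$ transversally in two points, neither of which lies over $\infty$. This proves (1) and (2), and shows that $w\notin B$. Finally, the total transform of $(P=0)$ is the sum of $E_0+\dots+E_3$ and the fiber of $S$ over $\infty$. Restricting it to $C$ gives (3).
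\end{proof}

By Proposition~\ref{P:quintic}(2), each fiber $s^{-1}(s_i)$ consists of one point over $e_j$ and one point over $e_k$. These are the three conjugate pairs mentioned in the introduction. In particular
\begin{equation}\label{E:pushB}
s^{-1}(\{s_1,s_2,s_3\})\subset B,\qquad s_*B=2\big([s_1]+[s_2]+[s_3]\big)+[r_1]+[r_2],
\end{equation}
where $r_1,r_2$ are the roots of $q$.

\section{Cubic threefolds with a four-nodal discriminant}\label{S:cubic}

\subsection{The equation of the cubic threefold}

Put $m=b_3^2x_2+b_2^2x_3$ and $n=b_3x_2-b_2x_3$. Using $b_1^2=(b_2+b_3)^2$, one finds
\begin{equation}\label{E:Pdet}
P=\ell m-n^2 .
\end{equation}
Since $P$ has rank $3$, the linear forms $\ell,m,n$ are independent. In $\bP^4$, with coordinates $x_1,x_2,x_3,u,v$, we define $Y=Y_p$ to be the zero locus of
\begin{equation}\label{E:cubic}
F=\ell u^2+2nuv+mv^2+(2v+\beta)R-\alpha P .
\end{equation}
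It contains the line $\Lambda=(x_1=x_2=x_3=0)$. We can write $F={}^tz\,M\,z$, where ${}^tz=(u,v,1)$ and
\begin{equation}\label{E:matrix}
M=\begin{pmatrix}
\ell&n&0\\
n&m&R\\
0&R&\beta R-\alpha P
\end{pmatrix}.
\end{equation}
By \eqref{E:Pdet} we have $\det M=-(\ell R^2-\beta PR+\alpha P^2)$. So $D$ is the discriminant of the projection of $Y$ from $\Lambda$.

\begin{proposition}\label{P:smooth}
The cubic threefold $Y$ is smooth.
\end{proposition}

\begin{proof}
At a point $[0,0,0,u,v]$ of $\Lambda$, the differential of $F$ is the linear form $u^2\ell+2uv\,n+v^2m$. It is nonzero because $\ell,m,n$ are independent.

Suppose that $[x,u,v]$ is a singular point with $x\ne0$. The vanishing of $F$, $\partial F/\partial u$ and $\partial F/\partial v$ gives $M(x)z=0$. The vanishing of the other partial derivatives gives
\begin{equation}\label{E:dM}
{}^tz\,(dM)_x\,z=0 .
\end{equation}
The matrix $M(x)$ is nonzero, since $\ell,m,n$ have no common zero in $\bP^2$. So its rank is $1$ or $2$.

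If the rank is $2$, the adjugate of $M(x)$ is a multiple of $z\,{}^tz$. Then \eqref{E:dM} says that $d(\det M)$ vanishes at $x$, so $x$ is one of the nodes of $D$. But $P$ and $R$ vanish at the nodes, so $M(x)$ has rank $1$ there. This is a contradiction.

If the rank is $1$, then near $x$ the matrix $M$ is congruent to a block matrix $(1)\oplus M'$, where $M'$ is a symmetric $2\times2$ matrix of holomorphic functions vanishing at $x$. Thus $x$ is a singular point of $D$, and so it is an ordinary node. Choose the basis so that $z$ is the first basis vector of $\ker M(x)$. Then \eqref{E:dM} says that $dM'_{11}$ vanishes at $x$. The quadratic part of $\det M'$ is therefore $-(dM'_{12})^2$, which is impossible at an ordinary node.
\end{proof}

\begin{remark}
For the parameters \eqref{E:example}, the cubic form is
\begin{multline*}
(x_1+x_2+x_3)u^2-2(2x_2+x_3)uv+(4x_2+x_3)v^2\\
+x_1(x_3-4x_2)(2v-x_1+x_2)+x_3(x_2x_3+x_3x_1+4x_1x_2).
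\end{multline*}
\end{remark}

\subsection{The intermediate Jacobian and a branched cover of a genus two curve}

We use the following theorem of Beauville, which extends Mumford's description of $JY$ to singular discriminants.

\begin{theorem}[{\cite[Thm.~2.1 and \S0.3]{Bea77}}]\label{T:Beauville}
Let $Y$ be a smooth cubic threefold, and let $D$ be the discriminant of the projection from a line of $Y$. Let $\widetilde D\to D$ be the double cover parameterizing the components of the singular conics. Then $JY$ is isomorphic to the Prym variety of $\widetilde D\to D$, which is isogenous to the Prym variety of the induced cover of normalizations.
\end{theorem}

In our situation, let $\varphi\in\bC(C)$ be the rational function $\nu^*(P/\ell^2)$, and let $\widetilde C$ be the smooth projective curve with function field $\bC(C)(\sqrt\varphi)$. By Proposition~\ref{P:quintic}(3),
\begin{equation}\label{E:divphi}
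\operatorname{div}\varphi\equiv B\pmod 2 .
\end{equation}
So $\widetilde C\to C$ is a connected double cover branched exactly along $B$. The curve $\widetilde C$ has genus $7$, and $\Prym(\widetilde C/C)$ has dimension $5$.

\begin{corollary}\label{C:prym}
The intermediate Jacobian $JY$ is isogenous to $\Prym(\widetilde C/C)$.
\end{corollary}

\begin{proof}
The conic over a point $x\in\bP^2$ meets $\Lambda$ in the zeros of the binary form $\ell u^2+2nuv+mv^2$, whose discriminant is $-4P$. Over the generic point of $D$ these two zeros are distinct, and one lies on each component of the conic. The components are therefore separated by adjoining $\sqrt\varphi$. Thus $\widetilde C$ is the normalization of $\widetilde D$, and Theorem~\ref{T:Beauville} applies.
\end{proof}

\section{The hyperelliptic curve}\label{S:tower}

\subsection{A dihedral tower of coverings}

We now carry out the bigonal construction \cite{Don92,Pan86} for the tower $\widetilde C\to C\to\bP^1$. Our tower has special ramification, so we work directly with its Galois closure.

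Let $\varphi'$ be the conjugate of $\varphi$ under the hyperelliptic involution of $C$. The divisor of the norm $\varphi\varphi'\in\bC(s)$ is $s_*\operatorname{div}\varphi$. By \eqref{E:pushB} and \eqref{E:divphi}, it is congruent to $[r_1]+[r_2]$ modulo $2$. Hence
\begin{equation}\label{E:norm}
\varphi\varphi'=q(s)\,h(s)^2\qquad\text{for some } h\in\bC(s)^*.
\end{equation}
By Condition~\ref{C:general}, neither $q$ nor $q\Delta$ is a square in $\bC(s)$. So $\varphi\varphi'$ is not a square in $\bC(C)=\bC(s,\sqrt\Delta)$. In particular $\varphi\neq\varphi'$, and $\bC(C)=\bC(s,\varphi)$. Neither $\varphi$ nor $\varphi'$ is a square, by \eqref{E:divphi}.

It follows that $\bC(s,\sqrt\varphi,\sqrt{\varphi'})$ has degree $8$ over $\bC(s)$. Let $X$ be the smooth projective curve with this function field. The field is the splitting field of $(y^2-\varphi)(y^2-\varphi')\in\bC(s)[y]$. So $X\to\bP^1$ is Galois, and its group is the whole dihedral group of signed permutations of $(\sqrt\varphi,\sqrt{\varphi'})$. We name three of its elements by their effect on this pair:
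$$
\sigma:\ (\sqrt\varphi,-\sqrt{\varphi'}),\qquad
\tau:\ (\sqrt{\varphi'},\sqrt\varphi),\qquad
\iota:\ (-\sqrt\varphi,-\sqrt{\varphi'}).
$$
They are involutions, $\iota$ is central, and $\sigma\tau=\iota\tau\sigma$. Put $H=H_p=X/\langle\tau\rangle$ and $\Gamma=X/\langle\tau,\iota\rangle$. We obtain a diagram of double covers of smooth connected curves:
\begin{equation}\label{E:tower}
\vcenter{\xymatrix@R=1.3em{
&X\ar[ld]\ar[rd]&\\
\widetilde C=X/\langle\sigma\rangle\ar[d]&&H=X/\langle\tau\rangle\ar[d]\\
C=X/\langle\sigma,\iota\rangle\ar[rd]&&\Gamma=X/\langle\tau,\iota\rangle\ar[ld]\\
&\bP^1&
}}
\end{equation}

\begin{lemma}\label{L:Gamma}
The curve $\Gamma$ is rational. For $i=1,2,3$, the fiber of $\Gamma\to\bP^1$ over $s_i$ consists of two points, and both are branch points of $H\to\Gamma$.
\end{lemma}

\begin{proof}
By \eqref{E:norm} we have $\bC(\Gamma)=\bC(s,\sqrt{\varphi\varphi'})=\bC(s,\sqrt q)$. Since $\deg q=2$, this field is rational.

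Over $s_i$ the map $C\to\bP^1$ is unramified. By \eqref{E:pushB} and \eqref{E:divphi}, both $\varphi$ and $\varphi'$ have odd order at the two points of the fiber. So the inertia group of every point of $X$ over $s_i$ is $\langle\iota\rangle$. The element $\iota$ acts trivially on $\Gamma$, and induces the covering involution of $H\to\Gamma$. This gives the second assertion.
\end{proof}

\subsection{The isogeny}

\begin{theorem}[Isogeny with a hyperelliptic Jacobian]\label{T:isogeny}
For every $p\in U$, the curve $H_p$ is hyperelliptic of genus $5$, and $JY_p$ is isogenous to $JH_p$.
\end{theorem}

\begin{proof}
Let $W\subset H^1(X,\bQ)$ be the sub-Hodge structure on which $\iota$ acts by $-1$. By \eqref{E:tower}, the invariant subspace $W^\sigma$ is the anti-invariant part of $H^1(\widetilde C,\bQ)$ for the cover $\widetilde C\to C$. Similarly, $W^\tau$ is the anti-invariant part of $H^1(H,\bQ)$ for the cover $H\to\Gamma$. Since $\Gamma$ is rational, $W^\tau=H^1(H,\bQ)$.

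On $W$ we have $\sigma\tau=-\tau\sigma$. For $a\in W^\sigma$ this gives
$$
(1+\sigma)(1+\tau)a=2a+\tau a+\sigma\tau a=2a .
$$
In the same way, $(1+\tau)(1+\sigma)=2$ on $W^\tau$. Thus $1+\tau:W^\sigma\to W^\tau$ is an isomorphism of rational Hodge structures, and $\Prym(\widetilde C/C)$ is isogenous to $JH$. In particular $H$ has genus $5$, and it is a double cover of the rational curve $\Gamma$. We conclude by Corollary~\ref{C:prym}.
\end{proof}

\section{The number of moduli of the family}\label{S:moduli}

A cubic threefold contains a surface of lines, so different points of $U$ could a priori describe different lines on one cubic. We exclude positive-dimensional families of this kind by looking at the hyperelliptic curve.

\begin{proposition}[Reconstructing the parameters from the hyperelliptic curve]\label{P:finite}
For a given curve $H$, there are only finitely many $p\in U$ such that $H_p\cong H$.
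\end{proposition}

\begin{proof}
We recover $p$ in four steps, each of which involves finitely many choices.

\emph{The tower.} The hyperelliptic map $H\to\Gamma$ is unique, and it has twelve branch points. By Lemma~\ref{L:Gamma}, the covering involution of $\Gamma\to\bP^1$ interchanges the points of three disjoint pairs among them. An involution of $\Gamma\cong\bP^1$ is determined by two such pairs. So there are finitely many possibilities for the tower $H\to\Gamma\to\bP^1$, up to isomorphism.

\emph{The curve $C$ and the divisor $B$.} The subgroup $\langle\tau\rangle$ is not normal, so $X$ is the Galois closure of $H\to\bP^1$. There are finitely many intermediate covers. Hence there are finitely many possibilities for $\widetilde C\to C$, and for its branch divisor $B$. We also choose the Weierstrass point $w\in C$, and the partition of $B$ into the four pairs $B_a=\nu^{-1}(e_a)$, $0\le a\le3$.

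\emph{The map $\nu$.} By Proposition~\ref{P:quintic}(3), the line bundle $\mathcal L=\nu^*\calO(1)$ is one of the $16$ square roots of $\calO_C(B+2w)$. The line bundle $\mathcal L(-B_a)$ has degree $3$ on a curve of genus $2$, so its space of sections has dimension $2$. This space is therefore the pull-back of the space of linear forms vanishing at $e_a$. It follows that the net defining $\nu$ is
$$
H^0(C,\mathcal L(-B_1))+H^0(C,\mathcal L(-B_2))\subset H^0(C,\mathcal L).
$$
Thus $\nu:C\to\bP^2$ is determined up to a projective transformation.

\emph{The point $p$.} The line $(\ell=0)=(L_\infty=0)$ contains the image of the fiber $2w$, so it is the tangent line to $D$ at the smooth point $\nu(w)$. This line and the three points $e_1,e_2,e_3$ determine the coordinates $x_1,x_2,x_3$ up to a common scalar. The hyperelliptic map of $C$ is unique up to an automorphism of $\bP^1$, and $s_i$ is the unique common point of the images of $B_j$ and $B_k$. So the conditions $s(w)=\infty$, $s_1=1$ and $s_2=-1$ determine the function $s$, and then also $s_3$. The rational function $R/P$ on the plane is the unique coordinate on the pencil of conics through $e_0,\dots,e_3$ which pulls back to $s$. It determines the $t_i$ by \eqref{E:PR}. Finally, $(\ell=0)$ meets $(P=0)$ only at $[b_1,b_2,b_3]$, by \eqref{E:Pdet}. So this point is $\nu(w)$, and the $b_i$ are determined because $b_1=1$.
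\end{proof}

\begin{theorem}[Five moduli]\label{T:moduli}
The map $U\to\calC$, $p\mapsto Y_p$, has finite fibers. The closure of its image is a unirational subvariety of hyperelliptic type and of dimension $5$.
\end{theorem}

\begin{proof}
Fix $Y\in\calC$. There are only countably many abelian varieties isogenous to $JY$, and each of them has at most countably many principal polarizations. By the Torelli theorem for curves, only countably many curves have Jacobian isogenous to $JY$. Theorem~\ref{T:isogeny} and Proposition~\ref{P:finite} now show that the fiber of $U\to\calC$ over $Y$ is countable. Being an algebraic set, it is finite. Since $U$ is a nonempty open subset of $\bA^5$ (Lemma~\ref{L:nonempty}), the second assertion follows.
\end{proof}

Together with Proposition~\ref{P:smooth} and Theorem~\ref{T:isogeny}, this proves Theorem~\ref{T:main1}.

\section{Infinitesimal constraints on subvarieties of hyperelliptic type}\label{S:inf}

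\subsection{Differentials of the two period maps}\label{S:diff}

Let $A$ be a principally polarized abelian fivefold, and let $V=H^{1,0}(A)$. A tangent vector to the Siegel space at $A$ is a symmetric bilinear form on $V$, and the cotangent space is $\Sym^2V$. We need two classical descriptions.

\begin{itemize}
\item If $A=JY$ with $Y=(F=0)$, then $V$ is identified with the space of linear forms on $\bP^4$. The local period map of cubic threefolds is an immersion. Its conormal space is the $5$-dimensional space $J_F\subset\Sym^2V$ spanned by the partial derivatives of $F$ \cite{CG80}.

\item If $A=JH$ with $H$ hyperelliptic, then $V=H^0(\bP^1,\calO(4))$. The local period map of hyperelliptic curves is an immersion, and its codifferential is the multiplication map $\Sym^2V\to H^0(\bP^1,\calO(8))$ \cite{OS80}. Its conormal space is the $6$-dimensional space $I$ of quadrics containing the rational normal quartic.
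\end{itemize}

\subsection{Intersections of the expected dimension}

For comparison with Theorem~\ref{T:main1}, we record the following application of the usual density argument for Hecke translates (compare \cite{Voi17}).

\begin{proposition}\label{P:dense}
The cubic threefolds at which a branch of a Hecke translate of $\calH_5$ meets $\calC$ transversally, and hence in dimension $4$, are dense in $\calC$.
\end{proposition}

\begin{proof}
Consider the cubics $F$ for which some rational normal quartic satisfies $J_F\cap I=0$. They form a Zariski open set. This set contains the Fermat cubic: take the curve with coordinates $(x-a_1)^4,\dots,(x-a_5)^4$, where $a_1,\dots,a_5$ are distinct, and note that the squares of these polynomials are linearly independent.

Let $Y$ be a cubic in this open set. The group $\Sp_{10}(\bR)$ is transitive on the Siegel space, and the stabilizer $\mathrm U(5)$ of a point is Zariski dense in $\mathrm{GL}(V)$. So some $g\in\Sp_{10}(\bR)$ moves a germ of the hyperelliptic locus to a germ which meets the cubic threefold locus transversally at a period point of $Y$. A transverse intersection persists when $g$ is perturbed, and $\Sp_{10}(\bQ)$ is dense in $\Sp_{10}(\bR)$.
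\end{proof}

\subsection{Endomorphisms}

In Definition~\ref{D:type} the isogeny is not required to respect the polarizations. The proof below does not assume that it does.

\begin{theorem}\label{T:End}
Let $Z\subset\calC$ be of hyperelliptic type and of dimension $d$. Then $d\le7$. If $d\ge5$, then $\End(JY)=\bZ$ for a very general $Y\in Z$.
\end{theorem}

\begin{proof}
The triples consisting of a cubic $Y\in Z$, a hyperelliptic curve $H$ and an isogeny $JY\to JH$ are parameterized by countably many varieties, and one of these dominates $Z$. So there is a smooth variety $Z'$, dominant and generically finite over $Z$, carrying a family of cubics, a family of hyperelliptic curves, and an isogeny between the two families of abelian varieties.

Choose a very general point of $Z'$, with tangent space $T$, and let $A=JH$ be the Jacobian over it. The period map is an immersion at this point, and every endomorphism of $A$ extends to the nearby fibers. The isogeny identifies the two variations of rational Hodge structure. So both families give the same embedding
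$$
T\hookrightarrow\Hom\big(H^{1,0}(A),H^{0,1}(A)\big),
$$
whose image commutes with $\End(A)$.

First use the cubics. A symmetric form of rank one on the space of linear forms on $\bP^4$ is given by evaluation at a point. It annihilates $J_F$ only if that point is singular on $Y$. Hence $T$ contains no element of rank one. This statement does not involve the polarization.

Now use the curves. By \S\ref{S:diff}, $T$ is a subspace of $H^0(\bP^1,\calO(8))^\vee$, and $\xi\in T$ corresponds to the bilinear form $(f,g)\mapsto\xi(fg)$ on $V=H^0(\bP^1,\calO(4))$. Let
$$
N\subset H^0(\bP^1,\calO(8)),\qquad\dim N=9-d,
$$
be the annihilator of $T$. If $N$ had a base point, evaluation at that point would be an element of $T$ of rank one. So \emph{$N$ is base point free}. In particular $\dim N\ge2$, which gives $d\le7$.

Assume from now on that $d\ge5$, so that $\dim N\le4$. Let $\dagger$ be the Rosati involution of $\End(A)\otimes\bQ$ for the canonical polarization of $JH$. Since $T$ commutes with endomorphisms, we have $\xi((ef)g)=\xi(f(e^\dagger g))$ for $\xi\in T$. In other words,
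\begin{equation}\label{E:Rosati}
(ef)\,g-f\,(e^\dagger g)\in N\qquad\text{for all } e\in\End(A)\otimes\bQ\text{ and } f,g\in V .
\end{equation}

Suppose first that $e=e^\dagger$ and $e\notin\bQ$. Then $e$ acts on $V$ diagonalizably, with real eigenvalues, and is not a scalar. Grouping the eigenspaces and using \eqref{E:Rosati}, we get $V=V_1\oplus V_2$ with $\dim V_1\in\{1,2\}$ and $V_1\cdot V_2\subset N$.

If $V_1=\langle f\rangle$, then $fV_2$ has dimension $4$. So it equals $N$, and the zeros of $f$ are base points of $N$, which is impossible. If $V_1=\langle f,g\rangle$, then $fV_2\ne gV_2$, because multiplication by the nonconstant function $f/g$ cannot preserve a nonzero finite-dimensional space of rational functions. So $fV_2+gV_2$ has dimension $4$ and equals $N$, and $fV_2\cap gV_2$ has dimension $2$. As $N$ is base point free, the binary quartics $f$ and $g$ are coprime. But then every octic in $fV_2\cap gV_2$ is a scalar multiple of $fg$, which is a contradiction.

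Thus every symmetric element of $\End(A)\otimes\bQ$ lies in $\bQ$. If $\End(A)\ne\bZ$, there is a nonzero $e$ with $e^\dagger=-e$. Then $e^2=-ee^\dagger$ is a negative rational number. So $V=V_+\oplus V_-$, where $e$ acts on the two summands by opposite nonzero scalars. By \eqref{E:Rosati}, both $V_+\cdot V_+$ and $V_-\cdot V_-$ lie in $N$. One of the two summands has dimension at least $3$, so it contains sections with three vanishing orders $a<b<c$ at a given point of $\bP^1$. Among their products we find the five vanishing orders
$$
2a<a+b<2b<b+c<2c .
$$
This contradicts $\dim N\le4$. Hence $\End(JH)=\bZ$, and the same holds for the isogenous variety $JY$.
\end{proof}

This proves Theorem~\ref{T:main2}. Corollary~\ref{C:main3} follows by combining it with Theorem~\ref{T:main1}.

\end{document}
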